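\documentclass[1p]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\biboptions{sort&compress}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
\def\@oddfoot{\hfil\thepage\hfil}\let\@evenfoot\@oddfoot}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\Dyn}{\mathrm{Dyn}}
\newcommand{\crk}{\mathrm{crk}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\Rinc}{\mathcal{R}^{\mathrm{inc}}}
\setlist[enumerate]{label={\textnormal{(\alph*)}},topsep=3pt,parsep=0pt}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
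\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Incidence forms of bidirected graphs, their Dynkin types and their roots: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jim\'enez Gonz\'alez and Mr\'oz characterized the connected irreducible incidence forms of bidirected graphs as the non-negative integral quadratic forms of Dynkin types $\A$, $\D$ and $\CC$, and described their $0$-roots and $1$-roots by walks. We prove their three main theorems in full, starting from the definitions. For type $\CC$, we divide each basis vector by the corresponding diagonal coefficient. The resulting lattice is integral, and its vectors of length one are the signed vertices of the required graph. The Dynkin type, the corank and the roots of an incidence form are all read off from one decomposition of the free abelian group on the arrows. No Gabrielov transformations, forbidden subgraphs, or classification of forms or root systems are used.
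\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An integral quadratic form is a mapping $q:\Z^n\to\Z$ of the shape
\[
q(x)=\sum_{i}q_ix_i^2+\sum_{i<j}q_{ij}x_ix_j,\qquad q_i,q_{ij}\in\Z .
\]
Non-negative forms with small diagonal coefficients $q_i$ are basic invariants in Lie theory and in the representation theory of algebras. There one wants to know their Dynkin type, their corank, and the sets $\CR_q(d):=q^{-1}(d)$ of \textbf{$d$-roots} for small $d$.

Jim\'enez Gonz\'alez and Mr\'oz \cite{JM23} gave a graphical model for a large class of such forms, which they later applied to gentle algebras \cite{JM24}. To a bidirected graph $\B$ they attach its incidence form $q_\B$, and to a walk $\omega$ in $\B$ an integer vector $\inc(\omega)$. The definitions are recalled in Section~\ref{sec:basics}. A walk is \textbf{positive} or \textbf{negative} according as it traverses bidirected arrows an even or an odd number of times. The graph is \textbf{balanced} if all its closed walks are positive. We put $\beta_\B:=1$ in that case and $\beta_\B:=0$ otherwise. The three main theorems of \cite{JM23} are the following.

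\begin{theoremA}
For a connected unit form $q:\Z^n\to\Z$ the following are equivalent.
\begin{enumerate}[label={\textnormal{(\roman*)}}]
\item $q$ is non-negative and has Dynkin type $\A$ or $\D$.
\item $q$ is the incidence form of a $($connected$)$ bidirected graph $\B$ with no loops.
\end{enumerate}
For every such $\B$,
\begin{enumerate}
\item the type is $\D$ exactly when $\B$ is unbalanced and has at least four vertices,
\item $\crk(q)=|E(\B)|-|V(\B)|+\beta_\B$.
\end{enumerate}
\end{theoremA}

The second theorem covers the forms that are not unit forms.

\begin{theoremB}
For a connected irreducible integral quadratic form $q:\Z^n\to\Z$ the following are equivalent.
\begin{enumerate}[label={\textnormal{(\roman*)}}]
\item $q$ is non-negative and has Dynkin type $\CC$.
\item $q$ is the incidence form of a $($connected$)$ bidirected graph $\B$ with at least one bidirected loop.
\end{enumerate}
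Every such $\B$ satisfies $\beta_\B=0$ and $\crk(q)=|E(\B)|-|V(\B)|$.
\end{theoremB}

The third theorem solves the equations $q_\B(x)=0$ and $q_\B(x)=1$.

\begin{theoremC}
Let $\B$ be a connected bidirected graph, let $q=q_\B$, and let $\Rinc_\B$ be the set of vectors $\pm\inc(\omega)$, where $\omega$ runs through the walks of $\B$. Then
\begin{equation}\label{eq:C}
\CR_q(0)\cup\CR_q(1)\ \subseteq\ \Rinc_\B\ \subseteq\ \CR_q(0)\cup\CR_q(1)\cup\CR_q(2).
\end{equation}
More precisely,
\begin{enumerate}
\item $\CR_q(0)=\{\pm\inc(\omega):\omega\text{ closed and positive}\}$,
\item $\CR_q(1)=\{\pm\inc(\omega):\omega\text{ open}\}$,
\item $\Rinc_\B\cap\CR_q(2)=\{\pm\inc(\omega):\omega\text{ closed and negative}\}$,
\item the first inclusion in \eqref{eq:C} is an equality exactly when $\B$ is balanced.
\end{enumerate}
\end{theoremC}

In \cite{JM23}, Theorems A and B rest on a calculus of Gabrielov transformations of forms and graphs. Theorem A also uses the classification of non-negative unit forms up to Gabrielov equivalence \cite{SZ17}, the main theorem of \cite{J18} on quivers, and a forbidden subgraph analysis that excludes type $\E$. Theorem B requires a reduction to non-negative coefficients, followed by an induction with four cases and lists of indefinite forms in four variables. Theorem C is proved by a separate induction.

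We replace these arguments by two observations.
\begin{itemize}[topsep=3pt,parsep=0pt]
\item The divisibility condition that defines type $\CC$ says that the rescaled vectors $\e_i/q_i$ have integer inner products. The Cauchy--Schwarz inequality in the lattice they generate then produces the graph (subsection~\ref{sub:B}).
\item Modulo the vectors of positive closed walks at one vertex, $\Z^{E(\B)}$ is generated by the vectors of $|V(\B)|-\beta_\B$ walks, whose images under the incidence map are visibly independent (Proposition~\ref{P:main}). This gives the image of that map, hence Theorem A (subsection~\ref{sub:A}), and its kernel, hence Theorem C (subsection~\ref{sub:C}).
\end{itemize}

The underlying ideas have a history. Representing a Gram matrix by root vectors is the method of Cameron, Goethals, Seidel and Shult \cite{CGSS76}, and the reading of the vectors $\pm\e_u\pm\e_v$ as arrows is explained by Zaslavsky \cite{Z13}. Our proof that (i) implies (ii) in Theorem A is this standard argument. The rank of the incidence matrix was found in \cite{Z82}. Its integral kernel and image are studied by Chen and Wang \cite{CW09} and by Chen \cite{Ch25}, and \cite[Section~2]{Ch25} records, from earlier work of Chen, that integer flows come from positive closed walks. Our proof of Proposition~\ref{P:main} is a signed version of the familiar argument with fundamental cycles. The facts on vectors of length one in Lemma~\ref{L:unit} are classical in lattice theory, cf.~\cite[Ch.~4]{CS99}, and facts of this kind are used for Hoffman graphs in \cite{JKMT}.

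The closest recent work relies on, or establishes, classification theorems. Chen, Liu, Shan and Stani\'c \cite{CLSS26} represent certain Gram matrices with diagonal entries $1$ and $2$ in the root system $B_n$, by way of the classification of root systems. Mr\'oz and Zaj\k{a}c \cite{MZ25} classify the non-negative Coxeter-regular forms, which include those of type $\CC$, up to $\Z$-equivalence. Our contribution is the reduction of Theorems A, B and C to the two observations above, with no classification at all. None of the results just cited is used in the proofs.

Throughout, $\e_i$ denotes a canonical basis vector, and $\langle-,-\rangle$ and $\|\cdot\|$ denote the Euclidean inner product and length.

\section{Definitions and first properties}\label{sec:basics}

For a form $q:\Z^n\to\Z$ put $q_{ji}:=q_{ij}$. The \textbf{Gram matrix} $G_q$ has diagonal entries $2q_i$ and off-diagonal entries $q_{ij}$, and the \textbf{corank} is $\crk(q):=n-\rk(G_q)$. The form is \textbf{non-negative} if $G_q$ is positive semi-definite, and a \textbf{unit form} if all $q_i=1$. It is \textbf{irreducible} if its coefficients have greatest common divisor $1$. It is \textbf{connected} if the graph on $\{1,\dots,n\}$ that joins $i\ne j$ whenever $q_{ij}\neq0$ is connected.

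For a Dynkin graph $\Delta$, that is, $\A_r$ ($r\ge1$), $\D_r$ ($r\ge4$) or $\E_r$ ($r=6,7,8$), let $q_\Delta(y):=\sum_ky_k^2-\sum y_ky_l$, the second sum being over the edges $\{k,l\}$ of $\Delta$.

\begin{definition}\label{D:type}
Let $q:\Z^n\to\Z$ be connected and non-negative.
\begin{enumerate}
\item A unit form $q$ has \textbf{Dynkin type} $\Delta$, written $\Dyn(q)=\Delta$, if a change of basis of $\Z^n$ turns $q$ into the direct sum of $q_\Delta$ and a zero form. Since surjections onto $\Z^r$ split, this means that $q=q_\Delta\circ\pi$ for a surjective homomorphism $\pi:\Z^n\to\Z^r$.
\item An irreducible form $q$ has \textbf{Dynkin type $\CC$} if all $q_i\in\{1,2\}$, some $q_i=2$, and $q_iq_j$ divides $q_{ij}$ for all $i\ne j$.
\end{enumerate}
\end{definition}

Part (a) is the definition of Barot and de la Pe\~na \cite{BP99}, as recalled in \cite[Theorem~4.3(c)]{JM23}, and part (b) is \cite[Definition~5.1]{JM23}. The graph $\Delta$ in (a) is unique. Indeed, $\pi$ identifies $q_\Delta$ with the form induced by $q$ on $\Z^n/\ker G_q$, so $q$ determines $r$ and $\det G_{q_\Delta}$. This determinant is $r+1$, $4$ and $9-r$ for $\A_r$, $\D_r$ and $\E_r$, respectively. We do not need the theorem of \cite{BP99} that some $\Delta$ always exists.

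\begin{definition}\label{D:bdg}
A \textbf{bidirected graph} $\B$ consists of finite non-empty sets $V=V(\B)$ of vertices and $E=E(\B)$ of arrows, each arrow $i$ having two \textbf{ends} $(u,\epsilon),(u',\epsilon')\in V\times\{\pm1\}$. As in \cite{JM23}, there are no isolated vertices. The arrow is a \textbf{loop} if $u=u'$. Its \textbf{sign} is $\sigma(i):=-\epsilon\epsilon'$, and it is \textbf{directed} if $\sigma(i)=1$ and \textbf{bidirected} if $\sigma(i)=-1$. The \textbf{incidence map} $\partial:\Z^E\to\Z^V$ and the \textbf{incidence form} $q_\B:\Z^E\to\Z$ are given by
\[
\partial\e_i:=\epsilon\e_u+\epsilon'\e_{u'},\qquad q_\B(x):=\tfrac12\|\partial x\|^2 .
\]
\end{definition}

\begin{remark}\label{R:dict}
(a) The form $q=q_\B$ is non-negative, and $G_q$ is the Gram matrix of the vectors $\partial\e_i$. Hence $\rk(G_q)=\rk(\partial)$. Also $q_i=1$, $2$ or $0$ according as $i$ is a non-loop, a bidirected loop or a directed loop. If $q$ is connected then so is $\B$, since arrows in different components give orthogonal vectors.

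(b) Conversely, let $G_q$ be the Gram matrix of vectors $\alpha_1,\dots,\alpha_n$, each of the shape $\alpha_i=\epsilon u+\epsilon'u'$ with signs $\epsilon,\epsilon'$ and with $u,u'$ (possibly equal) in a fixed orthonormal system. Then $q=q_\B$, where the vertices of $\B$ are the members of the system that occur, and the arrow $i$ has ends $(u,\epsilon),(u',\epsilon')$.
\end{remark}

A \textbf{step} from $u$ to $u'$ is an arrow together with an ordering $(u,\epsilon),(u',\epsilon')$ of its ends, and $\epsilon$ is its \textbf{initial sign}. A \textbf{walk} $\omega$ from $s$ to $t$ is a sequence of consecutive steps leading from $s$ to $t$. It is \textbf{closed} if $s=t$, in which case it may be empty, and \textbf{open} otherwise. We write $\omega\omega'$ for concatenation and $\omega^{-1}$ for the reversed walk. If the steps of $\omega$ have arrows $i_1,\dots,i_\ell$ and initial signs $\epsilon_1,\dots,\epsilon_\ell$, we put
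\[
\sigma(\omega):=\sigma(i_1)\cdots\sigma(i_\ell),\qquad
\inc(\omega):=\sum_{k=1}^{\ell}\sigma(i_1)\cdots\sigma(i_{k-1})\,\epsilon_k\,\e_{i_k}\ \in\Z^E .
\]
This agrees with \cite[Section~6]{JM23}, where the two steps along a directed loop $i$ are denoted by $i$ and $i^{-1}$.

\section{Kernel and image of the incidence map}\label{sec:map}

In this section we compute $\ker\partial$ and $\im\partial$ together. We start with three identities, which also appear in \cite[Section~6]{JM23}.

\begin{lemma}\label{L:walk}
Let $\omega$ be a walk from $s$ to $t$, and let $\omega'$ be a walk starting at $t$. Then
\begin{enumerate}
\item $\inc(\omega\omega')=\inc(\omega)+\sigma(\omega)\inc(\omega')$,
\item $\inc(\omega^{-1})=-\sigma(\omega)\inc(\omega)$,
\item $\partial\,\inc(\omega)=\e_s-\sigma(\omega)\e_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition. For a single step, (b) and (c) both restate the equality $\epsilon'=-\sigma(i)\epsilon$. By (a), both are preserved under concatenation.
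\end{proof}

Now let $\B$ be connected and fix any vertex $s$. For each vertex $u$ choose a walk $p_u$ from $s$ to $u$, with $p_s$ empty, and put
\[
f_u:=\sigma(p_u)\e_u .
\]
The vectors $f_u$ form an orthonormal basis of $\Z^V$. If $\B$ is unbalanced, choose also a negative closed walk $\gamma$ at $s$. One exists, since a negative closed walk $\eta$ at $u$ gives $p_u\eta p_u^{-1}$.

\begin{proposition}\label{P:main}
With this notation the following hold.
\begin{enumerate}
\item The vectors $f_s-f_u$ $(u\ne s)$, together with $2f_s$ if $\B$ is unbalanced, form a $\Z$-basis of $\im\partial$. In particular, $\crk(q_\B)=|E|-|V|+\beta_\B$.
\item $\ker\partial$ is the set $H$ of vectors $\inc(\eta)$, where $\eta$ is a positive closed walk at $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:walk}, $H$ is a subgroup of $\ker\partial$. Let $F$ be the group generated by the vectors $\inc(p_u)$ for $u\neq s$, together with $\inc(\gamma)$ if $\B$ is unbalanced. By Lemma~\ref{L:walk}(c), $\partial$ sends these generators to the vectors listed in (a), which are linearly independent. Thus $\partial$ is injective on $F$, and both claims follow once we show that
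\[
\Z^E=H+F .
\]

Let $\omega$ be a walk from $s$ to a vertex $u$. If $\sigma(\omega)=\sigma(p_u)$, put $\rho:=p_u$. Otherwise $\omega p_u^{-1}$ is negative, so $\B$ is unbalanced, and we put $\rho:=\gamma p_u$. In both cases $\sigma(\rho)=\sigma(\omega)$, and Lemma~\ref{L:walk}(a,b) gives
\[
\inc(\rho)\in F,\qquad \inc(\omega)-\inc(\rho)=\inc(\omega\rho^{-1})\in H .
\]
So $H+F$ contains the vector of every walk starting at $s$. Finally, given an arrow $i$ incident with $u$, prolong $p_u$ by a step along $i$ to a walk $\omega$. Then $\pm\e_i=\inc(\omega)-\inc(p_u)\in H+F$.
\end{proof}

\section{Forms of Dynkin types $\A$ and $\D$}\label{sec:AD}

In this section we compare Proposition~\ref{P:main}(a) with the usual coordinates for simple roots.

\subsection{An auxiliary result}

For an orthonormal basis $f_1,\dots,f_m$ of $\Z^m$ with $m\ge2$, put
\[
a_k:=f_k-f_{k+1}\quad(1\le k<m),\qquad a_m:=f_{m-1}+f_m .
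\]

\begin{lemma}\label{L:roots}
The Gram matrix of $a_1,\dots,a_{m-1}$ is $G_{q_\Delta}$ for $\Delta=\A_{m-1}$. The Gram matrix of $a_1,\dots,a_m$ is $G_{q_\Delta}$ for $\Delta=\D_m$ if $m\ge4$, and for $\Delta=\A_3$ if $m=3$.
\end{lemma}

\begin{proof}
We have $\|a_k\|^2=2$ for all $k$. The only non-zero products of two distinct vectors are $\langle a_k,a_{k+1}\rangle=-1$ for $k\le m-2$ and, if $m\geq 3$, $\langle a_{m-2},a_m\rangle=-1$.
\end{proof}

\subsection{Proof of Theorem A}\label{sub:A}

Assume (i), so that $q=q_\Delta\circ\pi$ with $\Delta=\A_r$ or $\D_r$. By Lemma~\ref{L:roots}, $q_\Delta(y)=\frac12\|\sum_ky_ka_k\|^2$. Hence $G_q$ is the Gram matrix of the integer vectors $\alpha_i:=\sum_k\pi(\e_i)_k\,a_k$. Since $\|\alpha_i\|^2=2q_i=2$, each $\alpha_i$ equals $\pm f_k\pm f_l$ with $k\ne l$. Remark~\ref{R:dict} now gives (ii).

Conversely, let $\B$ be any graph as in (ii). Then $q$ is non-negative, $\B$ is connected, and $m:=|V|\ge2$. Claim (b) is part of Proposition~\ref{P:main}(a). Number the vectors $f_u$ of that proposition as $f_1,\dots,f_m$. The vectors $f_s-f_u$ generate the same group as $a_1,\dots,a_{m-1}$, and $2f_s$ is congruent to $a_m$ modulo this group. Therefore $\im\partial$ has the basis $a_1,\dots,a_r$, where $r=m-\beta_\B$. Writing $\partial x=\sum_k\pi(x)_k\,a_k$ defines a surjection $\pi:\Z^n\to\Z^r$, and Lemma~\ref{L:roots} yields
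\[
\Dyn(q)=\begin{cases}
\A_{m-1}&\text{if $\B$ is balanced,}\\
\A_3&\text{if $\B$ is unbalanced and $m=3$,}\\
\D_m&\text{if $\B$ is unbalanced and $m\ge4$.}
\end{cases}
\]
It remains to exclude an unbalanced $\B$ with $m=2$. In that case each $\partial\e_i$ is $\pm a_1$ or $\pm a_2$, and both kinds occur because $r=2$. As $\langle a_1,a_2\rangle=0$, the form $q$ would be disconnected. This proves (i) and (a).\hfill$\Box$

\section{Forms of Dynkin type $\CC$}\label{sec:C}

Type $\CC$ is defined by conditions on the coefficients, so here the vertices of the graph have to be found. They will be the vectors of length one, up to sign, in a suitable lattice.

\subsection{An auxiliary result}

\begin{lemma}\label{L:unit}
Let $M$ be an additive subgroup of a Euclidean space such that all inner products of elements of $M$ are integers, and let $U:=\{u\in M:\|u\|=1\}$.
\begin{enumerate}
\item $U$ consists of the members of an orthonormal system and their negatives.
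\item If $\alpha\in M$ satisfies $\|\alpha\|^2=2$ and is not orthogonal to all of $U$, then $\alpha\in U+U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u,u'\in U$ with $u'\ne\pm u$. By the Cauchy--Schwarz inequality the integer $\langle u,u'\rangle$ has absolute value less than $1$, so it is $0$.

(b) Since $U=-U$, there is $u\in U$ with $\langle\alpha,u\rangle>0$. This integer is at most $\sqrt2$, so it is $1$. Then $\|\alpha-u\|^2=2-2+1=1$, that is, $\alpha-u\in U$.
\end{proof}

\subsection{Proof of Theorem B}\label{sub:B}

Assume (i). Being positive semi-definite, $G_q$ is the Gram matrix of some vectors $\alpha_1,\dots,\alpha_n$ in a Euclidean space. By Definition~\ref{D:type}(b), the numbers
\[
\Big\|\frac{\alpha_i}{q_i}\Big\|^2=\frac{2}{q_i}
\qquad\text{and}\qquad
\Big\langle\frac{\alpha_i}{q_i},\frac{\alpha_j}{q_j}\Big\rangle=\frac{q_{ij}}{q_iq_j}\quad(i\ne j)
\]
are integers. So Lemma~\ref{L:unit} applies to the group $M$ generated by the vectors $\alpha_i/q_i$. Let $J:=\{i:\alpha_i\in U+U\}$.

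If $q_i=2$, then $\alpha_i/2\in U$, so $i\in J$. In particular, $J\neq\emptyset$. If $q_j=1$ and $q_{ij}\ne0$ for some $i\in J$, then $\alpha_j\in M$ is not orthogonal to $\alpha_i\in U+U$, so $j\in J$ by Lemma~\ref{L:unit}(b). Since $q$ is connected, $J=\{1,\dots,n\}$. By Lemma~\ref{L:unit}(a) and Remark~\ref{R:dict}, $q=q_\B$ for a connected graph $\B$, in which every $i$ with $q_i=2$ is a bidirected loop.

Conversely, let $\B$ be any graph as in (ii). Then $q$ is non-negative, and $q_{i_0}=2$ for a bidirected loop $i_0$. There is no directed loop $i$, because $\partial\e_i=0$ would disconnect the index $i$ from $i_0$. Hence all $q_i\in\{1,2\}$. Each vector $\partial\e_i/q_i$ has integer coordinates, so $q_{ij}/(q_iq_j)=\langle\partial\e_i/q_i,\partial\e_j/q_j\rangle$ is an integer. Thus (i) holds. Finally, a step along $i_0$ is a negative closed walk. So $\beta_\B=0$, and the corank is given by Proposition~\ref{P:main}(a).\hfill$\Box$

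\section{Roots of incidence forms}\label{sec:roots}

Proposition~\ref{P:main}(b) already describes the $0$-roots. We now show that every $1$-root differs by a $0$-root from the vector of a walk $p_t$ or $\gamma p_t$, up to sign.

\subsection{Proof of Theorem C}\label{sub:C}

By Lemma~\ref{L:walk}(c), every walk $\omega$ satisfies
\[
q(\pm\inc(\omega))=\begin{cases}
0&\text{if $\omega$ is closed and positive,}\\
1&\text{if $\omega$ is open,}\\
2&\text{if $\omega$ is closed and negative.}
\end{cases}
\]
This proves (c), the second inclusion in \eqref{eq:C}, and the inclusions $\supseteq$ in (a) and (b). Since $\CR_q(0)=\ker\partial$, Proposition~\ref{P:main}(b) completes (a).

Let $q(x)=1$. Then $\|\partial x\|^2=2$, so after replacing $x$ by $-x$ if necessary, $\partial x=\e_s\pm\e_t$ with $s\ne t$. Apply Proposition~\ref{P:main} with this vertex $s$. If $\partial x=f_s-f_t$, put $\rho:=p_t$. Otherwise $\partial x=f_s+f_t$, which is not a combination of the vectors $f_s-f_u$. Then $\B$ is unbalanced, and we put $\rho:=\gamma p_t$. In both cases $\partial\,\inc(\rho)=\partial x$, so $x-\inc(\rho)=\inc(\eta)$ for a positive closed walk $\eta$ at $s$. Thus $x=\inc(\eta\rho)$ with $\eta\rho$ open, which completes (b).

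The first inclusion in \eqref{eq:C} follows from (a) and (b). By (c), it is an equality exactly when $\B$ has no negative closed walk, which is (d).\hfill$\Box$

\section{An application}\label{sec:appl}

A \textbf{switching} of a bidirected graph renames its vertices and reverses the signs of all ends at some of them. In \cite[subsection~7.4]{JM23} it is asked how to describe the switching classes of graphs with a given incidence form, and the question is settled there for type $\A_r$ with $r\ge4$. The lattice of subsection~\ref{sub:B} settles it for type $\CC$.

\begin{corollary}
If $q=q_\B=q_{\B'}$ has Dynkin type $\CC$, then $\B'$ is a switching of $\B$.
\end{corollary}

\begin{proof}
Let $s$ be a vertex of $\B$ carrying a bidirected loop. The integer vectors $\partial\e_i/q_i$ generate a group containing $\e_s$ and $\im\partial$. By Proposition~\ref{P:main}(a), this group is $\Z^{V(\B)}$. The same holds for $\B'$ and its incidence map $\partial'$. The two generating families have the same Gram matrix, so there is a bijective linear isometry $O:\Z^{V(\B)}\to\Z^{V(\B')}$ with $\partial'=O\partial$. It preserves vectors of length one, so it is a signed permutation. Neither graph has a directed loop, so the ends of each arrow $i$ are determined by $\partial\e_i$ and $\partial'\e_i$, respectively. Hence $O$ is the required switching.
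\end{proof}

\end{document}
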